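\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\allowdisplaybreaks

\title{Finite Energy Solutions of the Two-Dimensional Ladyzhenskaya System without Vertical Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

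\begin{abstract}
We study incompressible flows on the two-dimensional torus with no vertical viscosity and with a horizontal stress of power-law type, of exponent $r>3$. We prove that every $L^2$ datum has a global weak solution satisfying the energy equality, and that vanishing viscosity sequences are strongly compact. It is enough that a single strain rate is dissipated. Existence extends to the Boussinesq and primitive equations. Within the class of stresses and forces considered, compactness fails for every $2\le r<3$. The proof uses a hypoelliptic multiplier to confine oscillations to segments on which the limit flow is affine.

\paragraph{Keywords} Anisotropic viscosity, Ladyzhenskaya model, weak solutions, hypoellipticity.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Model and Equation.}
In models of the ocean and the atmosphere the vertical eddy viscosity is much smaller than the horizontal one, and the latter is often taken to grow with the strain rate \cite{Sm}. We consider a velocity $\bu=(u,w)$ depending on $t\in[0,T]$ and $(x,z)\in\T^2$, where $\T=\R/\mathbb Z$, and governed by
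\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_t\bu+\dv(\bu\otimes\bu)+\nabla p-\partial_xS(D\bu)-\varepsilon\Delta\bu=\bff+\partial_x\bg,\\
&\dv\bu=0,\qquad \bu|_{t=0}=\bu_0 .
\end{aligned}\right.
\end{equation}
Our subject is the case $\varepsilon=0$ and the limit $\varepsilon\to0$. The vectors $D\bu$, $S$ and $\bg$ take values in a subspace $V\subset\R^2$, and we treat two cases:
\[
\text{(A)}\quad V=\R^2,\ D\bu=(u_x,w_x);\qquad\qquad
\text{(B)}\quad V=\R\times\{0\},\ D\bu=(u_x,0).
\]
Case (A) is horizontal viscosity, which leaves $u_z$ uncontrolled. In case (B) only the strain rate $u_x=-w_z$ is dissipated, and both $u_z$ and $w_x$ are uncontrolled. This is the structure of the parallel viscosity of a plasma \cite{Br} when the field direction is fixed.

The stress $S(\xi)=S(t,x,z,\xi)$ is measurable in $(t,x,z)$ and continuous in $\xi\in V$. For some $r\ge2$, $\kappa>0$ and $S_0\in L^{r'}((0,T)\times\T^2)$, with $r'=r/(r-1)$, it satisfies
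\begin{equation}\label{S}
\begin{gathered}
S(0)=0,\qquad |S(\xi)|\le C|\xi|^{r-1}+S_0,\\
(S(\xi)-S(\eta))\cdot(\xi-\eta)\ge\kappa\big(|\xi|^{r-2}+|\eta|^{r-2}\big)|\xi-\eta|^2 .
\end{gathered}
\end{equation}
If $S(\xi)=m(|\xi|)\xi$, the left side of the last inequality equals
\begin{equation}\label{m}
\tfrac12\big(m(|\xi|)+m(|\eta|)\big)|\xi-\eta|^2+\tfrac12\big(m(|\xi|)-m(|\eta|)\big)\big(|\xi|^2-|\eta|^2\big).
\end{equation}
Thus \eqref{S} covers Ladyzhenskaya's law $m(s)=\nu_0+\nu_1s^{r-2}$ with $\nu_0\ge0$, $\nu_1>0$, where $r=3$ is the exponent of Smagorinsky. It also covers $m(s)=\nu\max\{1,s/M\}^{r-2}$, which is Newtonian up to an arbitrarily large strain rate $M$.

When the whole strain is dissipated, weak solutions for $L^2$ data go back to Ladyzhenskaya \cite{La} and J.-L. Lions \cite{Li}. Without vertical viscosity the energy gives no compactness, and the existing theory, which concerns the Newtonian law, supplies it through the data; see \cite{CDGG} in three dimensions. In two dimensions, Danchin and Paicu \cite{DP} constructed global solutions of the horizontally viscous Boussinesq system for $\bu_0\in H^1$. They pointed out \cite[Section 2.1]{DP} that it is unclear whether weak solutions exist for $L^2$ data. The periodic case is treated in \cite{LLT}, and the later results \cite{LZZ,CG} still require one vertical derivative. Demmel and Wiedemann \cite{DW} recently proved that weak solutions in the energy class on $\R^2$, when they exist, satisfy the energy equality. For the primitive equations with only horizontal viscosity, existence \cite{CLT,HSW} and the hydrostatic limit \cite{LTY} are likewise established under vertical regularity.

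Here we solve the existence problem for all $L^2$ data when $r>3$. We know of no earlier such theorem for \eqref{sys} with $\varepsilon=0$. We do not settle existence for the Newtonian law, which is the setting of \cite{DP}, and we make no claim about uniqueness.

\paragraph{Notations.}
Fix any $T<\infty$ and put $Q_t=(0,t)\times\T^2$, $Q=Q_T$. The set $\Sigma=(0,T)\times\T$ carries the variables $(t,z)$. We define $q$ by $1/q=1/2+1/r$ and write $s_\pm=\max\{\pm s,0\}$. In a mixed norm such as $L^2_zL^\infty_x$ the last norm is taken first, and $a\lesssim b$ stands for $a\le Cb$. The space of divergence-free fields in $L^2(\T^2)$ is $\cH$, and $\mathbb P$ is the orthogonal projection onto it. For a Hilbert space $X$, we denote by $C_wX$ the weakly continuous maps $[0,T]\to X$. Convergence in $C_wX$ means that the sequence is bounded and that its pairing with each fixed vector converges uniformly in $t$.

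Let $\bu_0\in\cH$, $\bff\in L^1(0,T;\cH)$ and $\bg\in L^{r'}(Q;V)$. A \emph{weak solution} of \eqref{sys} is a field with
\begin{equation}\label{class}
\bu\in C_w\cH,\qquad D\bu\in L^r(Q),\qquad \sqrt\varepsilon\,\nabla\bu\in L^2(Q),
\end{equation}
such that $\bu(0)=\bu_0$ and the equation holds against divergence-free test functions.

\paragraph{Main results.}
The positive results assume \eqref{S} with
\begin{equation}\label{r}
r>3,\qquad\text{or}\qquad r=3\ \text{ and }\ \kappa>\pi^{-2}.
\end{equation}

\begin{Thm}\label{main1}
Assume \eqref{S} and \eqref{r}, and let $\varepsilon=0$.

(1) In both cases (A) and (B), for all $\bu_0\in\cH$, $\bff\in L^1(0,T;\cH)$ and $\bg\in L^{r'}(Q;V)$, the system \eqref{sys} has a weak solution. Every weak solution belongs to $C([0,T];\cH)$ and satisfies, for all $t$,
\[
\tfrac12\|\bu(t)\|_{L^2}^2+\int_{Q_t}S(D\bu)\cdot D\bu=\tfrac12\|\bu_0\|_{L^2}^2+\int_{Q_t}(\bff\cdot\bu-\bg\cdot D\bu).
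\]

(2) In case (A), for all $(\bu_0,\theta_0)\in\cH\times L^2$, the Boussinesq system formed by \eqref{sys} with $\bff=\mathbb P(\theta\be_2)$, $\bg=0$, and
\[
\partial_t\theta+\dv(\theta\bu)=0,\qquad\theta|_{t=0}=\theta_0,
\]
has a weak solution with $\theta\in C_wL^2$.
\end{Thm}

This is a consequence of the following compactness theorem, whose second part explains the restriction on $r$.

\begin{Thm}\label{main2}
Consider either of the cases (A) and (B).

(1) Assume \eqref{S} and \eqref{r}. Let $\bu^n$ be weak solutions of \eqref{sys} with $0\le\varepsilon_n\to0$ and with data
\begin{equation}\label{data}
\bu^n_0\to\bu_0\ \text{in }\cH,\qquad\bff^n\to\bff\ \text{in }L^1(0,T;\cH),\qquad\bg^n\to\bg\ \text{in }L^{r'}(Q).
\end{equation}
Then, along a subsequence,
\[
\bu^n\to\bu\ \text{in }C([0,T];\cH),\qquad D\bu^n\to D\bu\ \text{in }L^r(Q),\qquad\sqrt{\varepsilon_n}\,\nabla\bu^n\to0\ \text{in }L^2(Q),
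\]
and $\bu$ is a weak solution with $\varepsilon=0$ and data $(\bu_0,\bff,\bg)$.

(2) Let $2\le r<3$. There are $T>0$, a stress satisfying \eqref{S}, and weak solutions $\bu^n$ with $\varepsilon_n=0$, $\bu_0^n=0$ and \eqref{data}, which converge weakly in $L^2(Q)$ to a field that does not solve the limit problem.
\end{Thm}

For $2<r<3$ the stress in part (2) depends on $(t,z)$. So the exponent $3$ is optimal in the class \eqref{S}, but the pure power law with $2<r<3$ is not decided.

The method also gives the hydrostatic limit, which with vertical viscosity is due to \cite{AG}. For an aspect ratio $\delta\in[0,1]$ consider
\begin{equation}\label{hyd}
\left\{\begin{aligned}
&\partial_tu+\partial_x(u^2)+\partial_z(uw)+\partial_xp=\partial_x\tau(u_x),\\
&\delta^2\big(\partial_tw+\partial_x(uw)+\partial_z(w^2)\big)+\partial_zp=0,\qquad u_x+w_z=0,
\end{aligned}\right.
\end{equation}
on $\T^2$, with $u$ even and $w$ odd in $z$. A weak solution is a distributional solution with $u,\delta w\in C_wL^2$ and $u_x\in L^r(Q)$. For $\delta=0$ these are the primitive equations.

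\begin{Thm}\label{main3}
Suppose that $\tau:\R\to\R$ satisfies \eqref{S} and \eqref{r}. Let $(u^n,w^n)$ be weak solutions of \eqref{hyd} with $0<\delta_n\to0$ and $(u^n,\delta_nw^n)|_{t=0}\to(u_0,0)$ in $L^2$. Then, along a subsequence, $(u^n,\delta_nw^n)\to(u,0)$ in $C([0,T];L^2)$ and $u^n_x\to u_x$ in $L^r(Q)$. The limit is a weak solution of the primitive equations and satisfies the energy equality. Such a solution exists for every $u_0\in L^2$ which is even in $z$ and satisfies $\partial_x\int u_0\,dz=0$.
\end{Thm}

Let us describe the argument in case (A). Vertical oscillations of $v^n=u^n-u$ leave a Reynolds stress $R$ in the limit equation, and they gain energy at the rate $-\int Ru_x$. Gronwall's lemma does not apply, because nothing bounds $u_x$ uniformly in $z$. The dissipation $\int|u_x|^{r-2}|v^n_x|^2$ does not absorb this term directly either, since the weight $|u_x|^{r-2}$ is arbitrary and need not support a Poincar\'e inequality.

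The missing information comes from the bracket
\[
[\partial_x,\ \partial_t+w\partial_z]=w_x\partial_z .
\]
We exploit it by a multiplier of order $-1$ in $z$, as one does to gain spatial regularity in kinetic equations; see for instance \cite{Bo,De}. The resulting identity is also a form of the div--curl lemma of Murat and Tartar \cite{Mu,Ta}. Nothing prevents $w_x$ from vanishing, so this alone does not give compactness. It shows that $w$ is constant on every horizontal segment on which $R>0$. By incompressibility $u$ is then affine on almost every such segment. The weight is therefore constant exactly where it is needed, and the ordinary Poincar\'e inequality closes the estimate.

Section \ref{sec2} contains the energy identity, and Section \ref{sec3} the estimate of $R$. Theorems \ref{main2}(1) and \ref{main1} are proved in Section \ref{sec4}, Theorem \ref{main3} in Section \ref{sec5}, and Theorem \ref{main2}(2) in Section \ref{sec6}. The Appendix states the result on Young measures that we use.

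\section{Preliminaries}\label{sec2}

Until the end of Section \ref{sec5} we have $r\ge3$, so that $1<q<2$ and $r'\le 3/2\le r/2$.

\begin{Lem}\label{L1}
Let $(u,w)$ be divergence free on $\T^2$, and put $W=\int w\,dz$ and $N=\|u\|_{L^2}+\|W\|_{L^2}+\|u_x\|_{L^r}$. Then
\[
\|w\|_{L^\infty_zL^2_x}\le N,\qquad\|uw\|_{L^2}\le N^2,\qquad\|uu_x\|_{L^q}\le\|u\|_{L^2}\|u_x\|_{L^r}.
\]
\end{Lem}
\begin{proof}
We have $\sup_x|u|\le\int(|u|+|u_x|)\,dx$ and, since $w_z=-u_x$, also $\sup_z|w|\le|W|+\int|u_x|\,dz$. Hence $\|u\|_{L^2_zL^\infty_x}\le N$ and $\|w\|_{L^2_xL^\infty_z}\le N$. These imply the first two bounds. The third is H\"older's inequality.
\end{proof}

The next lemma uses the renormalization method of DiPerna and Lions \cite{DL}. In the Newtonian case, and without the term $R$, renormalization was used for the same purpose in \cite{DW}. We call a vector field $F$ \emph{admissible for $u$} if it is a finite sum of fields $\tilde F\be_i$, each with $\tilde F\in L^{s'}(Q)$ and $\partial_iu\in L^s(Q)$ for some $s\in(1,\infty)$.

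\begin{Lem}\label{L2}
Let $(u,w)\in L^2(Q)$ be divergence free, with $u\in C_wL^2$ and $u_x\in L^2(Q)$. Suppose that
\[
\partial_tu+2uu_x+\partial_z(uw)+R_x=\dv F+f,
\]
where $F$ is admissible for $u$, $f\in L^1_tL^2$, and $R,\,R_x,\,Ru_x\in L^1(Q)$. Then for every $t\in[0,T]$,
\[
\tfrac12\|u(t)\|_{L^2}^2-\tfrac12\|u(0)\|_{L^2}^2=\int_{Q_t}\big(Ru_x-F\cdot\nabla u+fu\big).
\]
The same holds with $(x,u)$ and $(z,w)$ exchanged.
\end{Lem}
\begin{proof}
Let the subscript $\gamma$ denote convolution in $z$ with a mollifier $\eta_\gamma$. Then $\nabla u_\gamma\in L^2(Q)$ and
\begin{equation}\label{moll}
\partial_tu_\gamma+(u,w)\cdot\nabla u_\gamma=\dv F_\gamma+(f-R_x)_\gamma+\rho^\gamma,
\end{equation}
where
\[
\rho^\gamma=u\,(u_x)_\gamma-2(uu_x)_\gamma+\int y\,\eta_\gamma'(y)\Big(\int_0^1w_z(z-sy)\,ds\Big)u(z-y)\,dy .
\]
The kernel $y\eta'_\gamma$ is bounded in $L^1$ and has integral $-1$. By continuity of translations in $L^2$, we get $\rho^\gamma\to-uu_x-uw_z=0$ in $L^1(Q)$.

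Let $\beta\in C^2(\R)$ have bounded first and second derivatives, and test \eqref{moll} with $\beta'(u_\gamma)$. To justify this, mollify \eqref{moll} also in $x$, regarding the convective term as an $L^1$ source. The doubly mollified function is absolutely continuous on $[0,T]$, so the chain rule applies, and the second mollification is removed by dominated convergence. The convective term contributes $\int(u,w)\cdot\nabla\beta(u_\gamma)=0$. Letting $\gamma\to0$ and integrating $\beta'(u)R_x$ by parts on almost every horizontal circle, we obtain
\[
\int\beta(u(t))-\int\beta(u(0))=\int_{Q_t}\Big(\beta''(u)\big(Ru_x-F\cdot\nabla u\big)+\beta'(u)f\Big).
\]
Take $\beta(0)=\beta'(0)=0$ and $\beta''(s)=(1-|s|/M)_+$, and let $M\to\infty$.
\end{proof}

\begin{Coro}\label{C1}
Let $\varepsilon\ge0$, $G\in L^{r'}(Q;V)$ and $\bff\in L^1(0,T;\cH)$. Let $\bu$ satisfy \eqref{class} and, against divergence-free test functions,
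\[
\partial_t\bu+\dv(\bu\otimes\bu)+\nabla p=\partial_xG+\varepsilon\Delta\bu+\bff .
\]
Then the equation holds in distributions with a pressure whose $L^{r'}(Q)$ norm is bounded in terms of $\|\bu\|_{L^\infty_tL^2}$, $\|D\bu\|_{L^r}$ and $\|G\|_{L^{r'}}$. Moreover $\bu\in C([0,T];\cH)$ and
\begin{equation}\label{energy}
\tfrac12\|\bu(t)\|_{L^2}^2+\int_{Q_t}\big(G\cdot D\bu+\varepsilon|\nabla\bu|^2\big)=\tfrac12\|\bu(0)\|_{L^2}^2+\int_{Q_t}\bff\cdot\bu .
\end{equation}
\end{Coro}
\begin{proof}
The pressure with zero mean is
\[
p=\Delta^{-1}\big(\partial_x\dv G-2\partial_x\partial_z(uw)\big)-2\Delta^{-1}\dv(uu_x,\,ww_z).
\]
By Lemma \ref{L1}, $uw\in L^{r/2}_tL^2\subset L^{r'}(Q)$, so the first term lies in $L^{r'}(Q)$ by the Calder\'on--Zygmund theorem. Since $uu_x,ww_z\in L^r_tL^q$, the second lies in $L^r_tW^{1,q}\subset L^r(Q)$.

Apply Lemma \ref{L2} with $R=0$ to $u$ and to $w$, with the fluxes
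\[
(G_1-p)\be_1+\varepsilon\nabla u\qquad\text{and}\qquad G_2\be_1-p\be_2+\varepsilon\nabla w .
\]
They are admissible, because $w_x\in L^r$ in case (A) and $G_2=0$ in case (B). In the sum the pressure multiplies $u_x+w_z=0$, which gives \eqref{energy}. Finally, a weakly continuous map with continuous norm is continuous.
\end{proof}

\section{Hypoelliptic Estimate}\label{sec3}

This section uses only the horizontal momentum equation. Let $(u^n,w^n)$ and $(u,w)$ be divergence-free fields in $L^2(Q)$. Write $W^n=\int w^n\,dz$, $W=\int w\,dz$ and $v^n=u^n-u$. We assume:

\smallskip
(H1) $u^n\to u$ in $C_wL^2(\T^2)$, $W^n\to W$ in $C_wL^2(\T)$, and $u^n_x$ is bounded in $L^r(Q)$.

(H2) $\partial_tu^n+\partial_z(w^nu^n)=\partial_xG^n+h^n+\partial_ze^n$, where $G^n\wto G$ and $h^n\wto h$ weakly in $L^1(Q)$, and $e^n\to0$ in $L^2(Q)$.

\begin{Thm}\label{key}
Assume (H1) and (H2), and let $\lambda,\Lambda\ge0$ satisfy
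\begin{equation}\label{lam}
s\le\lambda\pi^2s^{r-2}+\Lambda\qquad\text{for all }s\ge0 .
\end{equation}
There are a subsequence and a function $R\ge0$ with $R,\,Ru_x\in L^1(Q)$ and $R_x\in L^r_tL^q$ such that
\begin{equation}\label{weaklim}
w^nu^n\wto wu\ \text{ in }L^{r'}(Q),\qquad 2u^nu^n_x\wto2uu_x+R_x\ \text{ in }L^r_tL^q,
\end{equation}
and, for every $t\in[0,T]$,
\begin{equation}\label{keyest}
-\int_{Q_t}Ru_x\le\liminf_{n\to\infty}\int_{Q_t}\Big(\lambda\,(u_x)_-^{r-2}|v^n_x|^2+\Lambda|v^n|^2\Big).
\end{equation}
\end{Thm}

The proof is split into three lemmas. By Lemma \ref{L1}, $w^n$ and $w$ are bounded in $L^r_tL^\infty_zL^2_x$.

\begin{Lem}\label{L3}
Let $\phi\in C^\infty(\T)$. Then $\int\phi w\,dx$ is continuous on $[0,T]\times\T$, and
\begin{equation}\label{ww}
\int\phi\,(w^n-w)u^n\,dx\to0\qquad\text{in }L^1_tL^2_z .
\end{equation}
In particular $w^nu^n\wto wu$ in $L^{r'}(Q)$.
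\end{Lem}
\begin{proof}
Let $\partial_z^{-1}$ denote the primitive with zero mean, a compact operator from $L^2(\T)$ to $C(\T)$. Incompressibility gives
\[
\int\phi w\,dx=\int\phi W\,dx+\partial_z^{-1}\int\phi'u\,dx ,
\]
which is continuous. The same formula and (H1) show that each horizontal Fourier coefficient of $w^n-w$ tends to zero uniformly in $(t,z)$. Splitting at frequency $J$, we find
\[
\limsup_{n\to\infty}\|w^n-w\|_{L^r_tL^\infty_zH^{-1}_x}\lesssim J^{-1}\sup_n\|w^n-w\|_{L^r_tL^\infty_zL^2_x}.
\]
As $J$ is arbitrary, the left side is zero. Since $\phi u^n$ is bounded in $L^r_tL^2_zH^1_x$, we obtain \eqref{ww}. The last assertion follows from $w^nu^n-wu=(w^n-w)u^n+wv^n$ and the bound on $w^nu^n$ given by Lemma \ref{L1}.
\end{proof}

For $\phi,\psi\in C^\infty(\T)$ and $v\in C(\T)$ define
\[
\Phi(t,z,v)=\iint\phi(x)\psi(x')\big(w(t,x',z)-w(t,x,z)\big)v(x)v(x')\,dx\,dx' .
\]
We write $\Phi(v^n)$ for the function $\Phi(t,z,v^n(t,\cdot,z))$ on $\Sigma$. It is bounded in $L^1(\Sigma)$, because $|\Phi|\lesssim\|w\|_{L^2_x}\|v\|_{L^2_x}^2$.

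\begin{Lem}\label{L4}
For every $\chi\in C_c(\Sigma)$ we have $\int_\Sigma\chi\,\Phi(v^n)\to0$.
\end{Lem}
\begin{proof}
By the $L^1$ bound we may assume that $\chi$ is smooth. Lemma \ref{L3} allows us to pass to the limit in (H2). Subtract the limit equation and integrate against $\phi(x)$. The function $a^n=\int\phi v^n\,dx$ then satisfies
\[
\partial_ta^n+\partial_zm^n=c^n,\qquad m^n=\int\phi\,(w^nu^n-wu-e^n)\,dx,
\]
with $c^n$ bounded in $L^1(\Sigma)$. We have $a^n\to0$ in $C_wL^2(\T)$. By \eqref{ww}, $m^n$ is bounded in $L^1_tL^2_z$, and $m^n-\int\phi wv^n\,dx\to0$ in that space. Define $\tilde a^n,\tilde m^n,\tilde c^n$ in the same way from $\psi$. Then
\begin{equation}\label{jac}
a^n\tilde m^n-\tilde a^nm^n-\Phi(v^n)\to0\qquad\text{in }L^1(\Sigma).
\end{equation}

Our multiplier is $K=(1+\partial_z)^{-1}$, the convolution on $\T$ with a bounded kernel. Since $\partial_zK=1-K$,
\[
Ka^n\in L^\infty_tH^1_z,\qquad\partial_tKa^n=K(c^n+m^n)-m^n\in L^1_tL^2_z .
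\]
Also $\tilde a^n\in L^\infty_tL^2_z$ and $\partial_t\tilde a^n\in L^1_tH^{-1}_z$. So the product rule applies to $t\mapsto\int\chi\,\tilde a^nKa^n\,dz$, as one sees by mollifying in time. The derivative of this function has zero integral, which reads
\[
\int_\Sigma\chi\,(a^n\tilde m^n-\tilde a^nm^n)
=-\int_\Sigma\big(\chi_t\tilde a^n+\chi\tilde c^n+(\chi_z-\chi)\tilde m^n\big)Ka^n-\int_\Sigma(c^n+m^n)K^*(\chi\tilde a^n).
\]
The operators $K$ and $K^*$ are compact from $L^2(\T)$ to $C(\T)$. Hence $Ka^n$ and $K^*(\chi\tilde a^n)$ tend to zero uniformly on $\Sigma$. The other factors on the right are bounded in $L^1(\Sigma)$, and \eqref{jac} finishes the proof.
\end{proof}

The maps $(t,z)\mapsto v^n(t,\cdot,z)$ are bounded in $L^2(\Sigma;H^1(\T))$. By Lemma \ref{YM}, a subsequence generates a family of probability measures $\mu_{t,z}$ on $C(\T)$. We denote integration in $v$ against $\mu_{t,z}$ by $\av{\cdot}$. Lemma \ref{YM}(i) gives
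\begin{equation}\label{mom}
\int_\Sigma\av{\|v\|_{H^1}^2+\|v_x\|_{L^r}^r+|\Phi|}<\infty .
\end{equation}
For almost every $(t,z)$ we can therefore define the functions
\[
\mathcal C(x,x')=\av{v(x)v(x')},\qquad R(x)=\av{v(x)^2},
\]
which are continuous by dominated convergence. Moreover $R\in L^1(Q)$.

\begin{Lem}\label{L5}
For almost every $(t,z)$, the function $u_x(t,\cdot,z)$ is constant on each component of the open set $O_{t,z}=\{x:R(t,x,z)>0\}$.
\end{Lem}
\begin{proof}
{\bf Step 1. The vertical velocity is locally constant on $O_{t,z}$.}
Take $\phi$ and $\psi$ with integral one. The function $\omega=\int(\psi-\phi)w\,dx$ is continuous by Lemma \ref{L3}. With $\bar v=\int v\,dx$ we have
\[
|\Phi(t,z,v)-\omega\bar v^2|\lesssim\|w\|_{L^2_x}\|v\|_{L^2_x}\|v_x\|_{L^2_x}.
\]
Along $v^n$ the right side is bounded in $L^{r/2}_tL^q_z$, hence uniformly integrable. The sequence $(\bar v^n)^2$ may concentrate, but it enters $\omega\Phi(v^n)$ with the coefficient $\omega^2\ge0$. Thus the negative part of $\omega\Phi(v^n)$ is uniformly integrable. For $0\le\chi\in C_c(\Sigma)$, Lemmas \ref{YM}(ii) and \ref{L4} yield
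\[
\int_\Sigma\chi\,\omega\av{\Phi}\le\lim_{n\to\infty}\int_\Sigma\chi\,\omega\,\Phi(v^n)=0 .
\]
Therefore, for almost every $(t,z)$,
\[
\int(\psi-\phi)w\,dx\ \iint\phi(x)\psi(x')\big(w(x')-w(x)\big)\mathcal C(x,x')\,dx\,dx'\le0 .
\]
Using a countable dense family, we can choose the null set independently of $\phi$ and $\psi$. Let $\phi$ and $\psi$ concentrate at Lebesgue points $x$ and $x'$ of $w(t,\cdot,z)$. This gives
\[
\big(w(x')-w(x)\big)^2\,\mathcal C(x,x')\le0 .
\]
If $x_0\in O_{t,z}$, then $\mathcal C>0$ on $J\times J$ for some open arc $J\ni x_0$ with rational endpoints. Hence $w(t,\cdot,z)$ is constant almost everywhere on $J$.

{\bf Step 2. The horizontal velocity is affine there.}
Fix an arc $J$ with rational endpoints and $\phi\in C_c^\infty(J)$, and set $Z=\int\phi'w\,dx$. Then
\[
\partial_zZ=\int\phi''u\,dx\in L^\infty_tL^2_z .
\]
The derivative of a Sobolev function vanishes almost everywhere on its zero set. So $\int\phi''u\,dx=0$ for almost every $(t,z)$ at which $w(t,\cdot,z)$ is constant on $J$. Let $J$ run over all rational arcs and $\phi$ over a countable dense set. We find that, outside one null set of $(t,z)$, $u_{xx}=0$ on every rational arc on which $w$ is constant. By Step 1 these arcs cover $O_{t,z}$.
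\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
The first limit in \eqref{weaklim} is in Lemma \ref{L3}. For the second, note that $2v^nv^n_x$ is bounded in $L^r_tL^q$. For smooth $\phi$ the functional $v\mapsto-\int\phi'v^2\,dx$ is continuous on $C(\T)$, and its values $\int2\phi v^nv^n_x\,dx$ are uniformly integrable. Lemma \ref{YM}(ii) gives $2v^nv^n_x\wto R_x$. The cross terms $uv^n_x$ and $v^nu_x$ tend weakly to zero, so \eqref{weaklim} holds.

Fix $(t,z)$ for which Lemma \ref{L5} holds and the averages in \eqref{mom} are finite. If $O_{t,z}=\T$, then $u_x$ is constant on the circle, and hence zero.

Otherwise, $\mu_{t,z}$-almost every $v$ vanishes on a countable dense subset of the nonempty closed set $\T\setminus O_{t,z}$, and therefore on all of it. It follows that $\sup_xR\le\av{\|v_x\|^2_{L^r}}$, and this function lies in $L^{r/2}(\Sigma)$ by \eqref{mom}. Since $2/r+1/r\le1$, the two cases together give $Ru_x\in L^1(Q)$.

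In the second case each component $I$ of $O_{t,z}$ is an arc of length at most one, and $v$ vanishes at its ends. Hence $\pi^2\int_Iv^2\le\int_Iv_x^2$. As $u_x$ is constant on $I$, inequality \eqref{lam} gives
\[
-\int_Iu_xv^2\,dx\le\int_I\Big(\lambda(u_x)_-^{r-2}v_x^2+\Lambda v^2\Big)dx .
\]
We sum over $I$, average in $v$ and integrate in $(t,z)$. For every $\gamma>0$ this yields
\[
-\int_{Q_t}Ru_x\le\int_0^t\!\!\int_\T\av{\int_\T\Big(\big(\lambda(u_x)_-^{r-2}+\gamma\big)v_x^2+\Lambda v^2\Big)dx}.
\]
The functional inside the brackets, set equal to $+\infty$ outside $H^1(\T)$, is lower semicontinuous on $C(\T)$ because $\gamma>0$. Apply Lemma \ref{YM}(i). Since $v^n_x$ is bounded in $L^2(Q)$, we may then let $\gamma\to0$, and \eqref{keyest} follows.
\end{proof}

\section{Global Existence}\label{sec4}

By \eqref{r} we can fix $\lambda\in(0,\kappa)$ and $\Lambda\ge0$ for which \eqref{lam} holds. We also record that \eqref{S} implies
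\begin{equation}\label{mono}
(S(\xi)-S(\eta))\cdot(\xi-\eta)\ge2^{2-r}\kappa\,|\xi-\eta|^r .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main2}(1)]
{\bf Step 1. Weak limits.}
Put $S^n=S(D\bu^n)$. Corollary \ref{C1} gives
\begin{equation}\label{En}
\tfrac12\|\bu^n(t)\|_{L^2}^2+\int_{Q_t}\big(S^n\cdot D\bu^n+\varepsilon_n|\nabla\bu^n|^2\big)=\W_n(t),
\end{equation}
where
\[
\W_n(t)=\tfrac12\|\bu^n_0\|_{L^2}^2+\int_{Q_t}(\bff^n\cdot\bu^n-\bg^n\cdot D\bu^n).
\]
Since $S(\xi)\cdot\xi\ge\kappa|\xi|^r$, this bounds $\bu^n$ in $L^\infty_tL^2$, $D\bu^n$ in $L^r$ and $\sqrt{\varepsilon_n}\nabla\bu^n$ in $L^2$. Consequently $S^n$ and the pressures $p^n$ are bounded in $L^{r'}$. By the equation, the pairings of $\bu^n(t)$ with a smooth field are equicontinuous in $t$. Along a subsequence,
\[
\bu^n\to\bu\ \text{in }C_w\cH,\qquad D\bu^n\wto D\bu\ \text{in }L^r,\qquad(S^n,p^n)\wto(\bar S,p)\ \text{in }L^{r'}.
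\]
The functions $\W_n$ are equicontinuous. They converge uniformly to the function $\W$ given by the same formula without the index $n$.

{\bf Step 2. The energy balance of the limit.}
Hypotheses (H1) and (H2) hold along a subsequence, with
\[
G^n=S^n_1+g^n_1-p^n+\varepsilon_nu^n_x,\qquad h^n=f^n_1-2u^nu^n_x,\qquad e^n=\varepsilon_nu^n_z .
\]
Let $R_1$ be the function given by Theorem \ref{key}.

In case (A), $w^n$ is bounded in $L^r_tW^{1,r}$ and converges in $C_wL^2$, so
\begin{equation}\label{wstrong}
w^n\to w\quad\text{in }L^2(Q).
\end{equation}
We then put $R_2=0$. In case (B) the vertical equation is
\[
\partial_tw^n+\partial_x(u^nw^n)=\partial_z(\varepsilon_nw^n_z-p^n)+f^n_2-2w^nw^n_z+\partial_x(\varepsilon_nw^n_x).
\]
So Theorem \ref{key} also applies with $(x,u)$ and $(z,w)$ exchanged, and it gives a function $R_2$. In both cases the limit equation is
\[
\partial_t\bu+\dv(\bu\otimes\bu)+(\partial_xR_1,\partial_zR_2)+\nabla p=\partial_x(\bar S+\bg)+\bff .
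\]
Lemma \ref{L2}, applied to both components as in Corollary \ref{C1}, yields
\begin{equation}\label{Elim}
\tfrac12\|\bu(t)\|_{L^2}^2+\int_{Q_t}\bar S\cdot D\bu=\W(t)+\int_{Q_t}(R_1u_x+R_2w_z).
\end{equation}

{\bf Step 3. The defect vanishes.}
Define the nonnegative, uniformly bounded functions
\begin{align*}
\E_n(t)&=\tfrac12\|\bu^n(t)-\bu(t)\|_{L^2}^2+\varepsilon_n\int_{Q_t}|\nabla\bu^n|^2,\\
\D_n(t)&=\int_{Q_t}\big(S^n-S(D\bu)\big)\cdot(D\bu^n-D\bu).
\end{align*}
Expand the products and use the weak limits together with \eqref{En} and \eqref{Elim}. For every $t$ we get
\[
\lim_{n\to\infty}\big(\E_n(t)+\D_n(t)\big)=-\int_{Q_t}(R_1u_x+R_2w_z).
\]
Incompressibility gives $(w^n-w)_z=-v^n_x$ and $(u_x)_-^{r-2}+(w_z)_-^{r-2}=|u_x|^{r-2}$. By \eqref{keyest} and \eqref{S}, the right side is therefore at most
\[
\liminf_{n\to\infty}\int_{Q_t}\Big(\lambda|u_x|^{r-2}|v^n_x|^2+\Lambda|\bu^n-\bu|^2\Big)
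\le\liminf_{n\to\infty}\Big(\frac\lambda\kappa\D_n(t)+2\Lambda\int_0^t\E_n\Big).
\]
Let $\E=\limsup_n\E_n$. By Fatou's lemma,
\begin{equation}\label{gron}
\limsup_{n\to\infty}\Big(\E_n(t)+\Big(1-\frac\lambda\kappa\Big)\D_n(t)\Big)\le2\Lambda\int_0^t\E .
\end{equation}
Since $\lambda<\kappa$, Gronwall's lemma gives $\E\equiv0$, and then $\D_n(T)\to0$.

By \eqref{mono}, $D\bu^n\to D\bu$ in $L^r(Q)$, and so $S^n\to S(D\bu)$ in $L^{r'}(Q)$. Also $\bu^n\to\bu$ and $\sqrt{\varepsilon_n}\nabla\bu^n\to0$ in $L^2(Q)$. Hence $\bu$ is a weak solution, and $\bu\in C([0,T];\cH)$ by Corollary \ref{C1}. Now \eqref{En} shows that $\|\bu^n(t)\|_{L^2}\to\|\bu(t)\|_{L^2}$ uniformly. Together with the convergence in $C_w\cH$ and the compactness of $\bu([0,T])$, this gives convergence in $C([0,T];\cH)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
(1) Continuity and the energy equality are contained in Corollary \ref{C1}. By Theorem \ref{main2}(1) it remains to solve \eqref{sys} for fixed $\varepsilon>0$, which is done by the classical monotonicity method \cite{La,Li}.

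The Fourier--Galerkin approximations $\bu_N$ satisfy the energy equality. A subsequence converges in $C_w\cH$ and weakly in $L^2_tH^1$, hence strongly in $L^2(Q)$. We may also assume that $D\bu_N\wto D\bu$ in $L^r$ and $S(D\bu_N)\wto\bar S$ in $L^{r'}$. The limit satisfies \eqref{energy} with $G=\bar S+\bg$. Comparing the two equalities at time $T$ and using weak lower semicontinuity, we find
\[
\limsup_{N\to\infty}\int_QS(D\bu_N)\cdot D\bu_N\le\int_Q\bar S\cdot D\bu .
\]
By \eqref{mono}, $D\bu_N\to D\bu$ in $L^r$, and so $\bar S=S(D\bu)$.

(2) Add $\varepsilon_n\Delta\theta$ to the temperature equation, with $0<\varepsilon_n\to0$. The same Galerkin argument gives solutions $(\bu^n,\theta^n)$ with $\|\theta^n(t)\|_{L^2}\le\|\theta_0\|_{L^2}$. Along a subsequence $\theta^n\to\theta$ in $C_wL^2$.

The preceding proof used the strong convergence of $\bff^n$ only for three facts: $\bff^n\wto\bff$ in $L^1(Q)$, the norms $\|\bff^n(t)\|_{L^2}$ are uniformly integrable, and $\W_n\to\W$. For $\bff^n=\mathbb P(\theta^n\be_2)$ the first two are clear. The third follows from $\int\bff^n\cdot\bu^n=\int\theta^nw^n$ and \eqref{wstrong}. Hence $\bu^n\to\bu$ strongly, and we can pass to the limit in $\theta^n\bu^n$ as well.
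\end{proof}

\section{Hydrostatic Limit}\label{sec5}

For $\delta\in(0,1]$, the field $(u,\delta w)(t,x,z/\delta)$ solves \eqref{sys} in case (B) on $\T\times(\R/\delta\mathbb Z)$ exactly when $(u,w)$ solves \eqref{hyd}. The preceding proofs hold on this torus, because its vertical arcs also have length at most one. The Galerkin scheme preserves the parity in $z$. So \eqref{hyd} has weak solutions for all divergence-free finite energy data with this parity, and every weak solution satisfies
\begin{equation}\label{Ehyd}
\tfrac12\|(u,\delta w)(t)\|_{L^2}^2+\int_{Q_t}\tau(u_x)u_x=\tfrac12\|(u,\delta w)(0)\|_{L^2}^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main3}]
{\bf Step 1. Uniform bounds.}
By \eqref{Ehyd}, $u^n$ is bounded in $L^\infty_tL^2$ and $u^n_x$ in $L^r$. Since $w^n$ is odd in $z$, we have $W^n=0$, and $w^n$ is bounded in $L^r(Q)$. The pressure with zero mean solves
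\[
(\delta_n^2\partial_x^2+\partial_z^2)p^n=\delta_n^2\partial_x^2\Big(\tau(u^n_x)-(u^n)^2+\int(u^n)^2dx\Big)-2\delta_n^2\partial_x\partial_z(u^nw^n)-\delta_n^2\partial_z^2(w^n)^2 .
\]
By Lemma \ref{L1} and the Poincar\'e inequality in $x$, the three differentiated functions on the right are bounded in $L^s(Q)$, where $s=\min\{q,r'\}>1$. The symbols $\delta^2j^2$, $\delta jl$ and $l^2$, divided by $\delta^2j^2+l^2$, are multipliers on $L^s(\T^2)$ uniformly in $\delta$, by the Marcinkiewicz theorem. Hence $p^n$ is bounded in $L^s(Q)$.

{\bf Step 2. Passage to the limit.}
The horizontal equation now gives (H1) and (H2) along a subsequence. By Theorem \ref{key},
\[
\partial_tu+2uu_x+\partial_z(uw)+R_x=\partial_x(\bar\tau-p),
\]
where $\bar\tau$ and $p$ are the weak limits of $\tau(u^n_x)$ and $p^n$. The vertical equation gives $\partial_zp=0$.

The function $\int u\,dz$ is independent of $x$ by incompressibility, and of $t$ by conservation of momentum. Averaging the equation in $z$, we get
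\[
\partial_xp=\partial_x\int\bar\tau\,dz-\int(2uu_x+R_x)\,dz ,
\]
so $p\in L^{r'}(Q)$. Moreover $\int pu_x\,dz=0$. Lemma \ref{L2} therefore yields
\[
\tfrac12\|u(t)\|_{L^2}^2+\int_{Q_t}\bar\tau u_x=\tfrac12\|u_0\|_{L^2}^2+\int_{Q_t}Ru_x .
\]
Put
\[
\E_n(t)=\tfrac12\|(u^n-u,\delta_nw^n)(t)\|_{L^2}^2,\qquad\D_n(t)=\int_{Q_t}\big(\tau(u^n_x)-\tau(u_x)\big)v^n_x .
\]
The last identity and \eqref{Ehyd} give $\E_n+\D_n\to-\int_{Q_t}Ru_x$. By \eqref{keyest} we arrive again at \eqref{gron}. Thus $\E_n(t)\to0$ for all $t$, and $u^n_x\to u_x$ in $L^r$. It follows that $\bar\tau=\tau(u_x)$, $R_x=0$ and $\int_{Q_t}Ru_x=0$. So $u$ solves the primitive equations with the energy equality. Uniform convergence in time follows as in Section \ref{sec4}.

{\bf Step 3. Existence.}
Given $u_0$, let $u^n_0$ be its mollification in $x$ at scale $\delta_n^{1/2}$, and put $w^n_0=-\int_0^z\partial_xu^n_0$. Then $\delta_n\|w^n_0\|_{L^2}\lesssim\delta_n^{1/2}\|u_0\|_{L^2}$. Steps 1 and 2 apply to solutions with these data.
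\end{proof}

\section{Optimality of the Exponent}\label{sec6}

The example is a thin layer containing a compressive affine flow, which is the configuration left by Lemma \ref{L5}. For $r<3$ it amplifies an oscillation of vanishing energy to one of fixed energy.

\begin{proof}[Proof of Theorem \ref{main2}(2)]
We use coordinates $|x|,|z|\le\frac12$, and we take $T\le1$ small.

{\bf Step 1. The stress and the amplitude.}
Put
\[
d=t^6,\qquad b=d'/d=6/t,\qquad\nu=(2b)^{r-2},\qquad y=z/d,
\]
and $S(\xi)=\max\{|\xi|,\,2b\,\mathbf 1_{|y|\le1}\}^{r-2}\xi$. For $r=2$ this means $S(\xi)=\xi$. By \eqref{m}, condition \eqref{S} holds with $\kappa=\frac12$ and $S_0=(2b)^{r-1}\mathbf 1_{|y|\le1}$.

Let $La=a_t-b\,(xa)_x-\nu a_{xx}$, and set
\[
\sigma^2=\frac{2\cdot12^{r-2}}{15-r}\,t^{3-r},\qquad Y=\tfrac12\big(\sigma^{-1}e^{-x^2/(2\sigma^2)}-d\big).
\]
Since $(\sigma^2)'=2\nu-2b\sigma^2$ and $Ld=0$, we have $LY=0$. Since $\sigma^2\ge2t/13$, we have $|Y_x|\le b/2$. The function $Y$ is positive exactly for $|x|<\ell(t)$, where $\ell^2=2\sigma^2\log(1/(\sigma d))$. Because $r<3$, $\ell\to0$ as $t\to0$. For small $T$ we thus have $\sigma\le\ell\le\frac1{10}$, $d\le\frac1{10}$ and $|\ell'|\lesssim\ell/t$.

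{\bf Step 2. The mean flow.}
Choose a smooth function $\Gamma$ with $\Gamma'=0$ on $[-1,1]$ and $\Gamma'>0$ elsewhere. Let $\chi\in C^\infty_c(-2,2)$ equal $1$ on $[-1,1]$. Define $\bar\bu=(\Psi_z,-\Psi_x)$ by
\[
\Psi=-d\,\big(bxy+\ell\,\Gamma(x/\ell)\big)\,\chi\big(x/(2\ell)\big)\,\chi(y).
\]
The fields $\bar\bu$, $\partial_x\bar\bu$ and $\partial_t\bar\bu+\bar\bu\cdot\nabla\bar\bu$ are $O(t^{-2})$ and are supported in $|z|\le2t^6$. Hence $\bar\bu\in C([0,T];\cH)$ with $\bar\bu(0)=0$, $D\bar\bu\in L^r(Q)$, and $\partial_t\bar\bu+\bar\bu\cdot\nabla\bar\bu\in L^1_tL^2$.

In the box $\{|x|\le2\ell,\ |y|\le1\}$ we have
\[
\bar u=-bx,\qquad\bar w=bz+d\,\Gamma'(x/\ell),
\]
and $|D\bar\bu|\le5b/4$ if $T$ is small. In the variables $(t,x,y)$ the material derivative there is $\partial_t-bx\partial_x+\Gamma'(x/\ell)\partial_y$.

{\bf Step 3. The oscillation.}
Fix $n$. Let $\zeta(t)$ be smooth and nondecreasing, equal to $0$ for $t\le1/n$ and to $1$ for $t\ge2/n$. For small $\gamma>0$ let $\beta$ be smooth and convex, with $\beta=0$ on $(-\infty,\gamma]$ and $\beta'=1$ on $[2\gamma,\infty)$. Then $A=\beta(Y)$ is supported in $|x|<\ell$. It satisfies $0\le A\le Y_+$, $|A_x|\le b/2$, and
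\[
LA=b\big(Y\beta'(Y)-\beta(Y)\big)-\nu\beta''(Y)Y_x^2 .
\]
For $t\ge1/n$ the first term is $O_n(\gamma)$. The second is $O_n(1)$ in $L^1_x$ and is supported within distance $O_n(\gamma)$ of $x=\pm\ell$. Choose a smooth $\varphi$, supported in $\ell<|x|<\ell+\gamma$, with the same $x$-integral as the second term on each side of $x=0$. Then
\[
LA=\varphi+\rho_x+O_n(\gamma),
\]
where $\rho=O_n(1)$ is supported in a set of measure $O_n(\gamma)$. The function $B=\varphi/\Gamma'(x/\ell)$ is smooth.

Fix a nonzero $\eta\in C_c^\infty(-1,1)$ with $0\le\eta\le1$. For large $k$ set
\[
\bu^n=\bar\bu+(\psi_z,-\psi_x),\qquad\psi=\frac dk\,\zeta(t)\,\eta(y)\Big(A\sin ky+\frac Bk\cos ky\Big).
\]
Below, $O(1/k)$ denotes terms bounded by $C_{n,\gamma}/k$. The perturbation $\bu^n-\bar\bu$ is supported in the box and equals $\zeta\eta A\cos(ky)\,\be_1+O(1/k)$. For large $k$ we have $|D\bu^n|\le2b$ in the box. Therefore $S(D\bu^n)-S(D\bar\bu)=\nu D(\bu^n-\bar\bu)$.

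In the horizontal equation, the terms linear in $\psi$ are $(L+\Gamma'\partial_y)\psi_z$, where $L$ acts at fixed $y$. Since $\Gamma'A=0$ and $\Gamma'B=\varphi$, they equal
\[
\eta\,\big(\zeta'A+\zeta\rho_x+O_n(\gamma)\big)\cos ky+O(1/k).
\]
The quadratic terms are
\[
\psi_z\psi_{xz}-\psi_x\psi_{zz}=\zeta^2\eta^2AA_x(\cos^2ky+\sin^2ky)+O(1/k),
\]
and their leading part does not oscillate. In the vertical equation all terms containing $\psi$ are $O(1/k)$, because $\Gamma'$ and $\Gamma''$ vanish on the support of $A$. Thus $\bu^n$ solves \eqref{sys} with $\varepsilon=0$, zero initial datum, and
\begin{align*}
\bff^n&=\mathbb P\Big(\partial_t\bar\bu+\bar\bu\cdot\nabla\bar\bu+\big(\zeta^2\eta^2AA_x+\zeta'\eta A\cos ky\big)\be_1+O_n(\gamma)+O(1/k)\Big),\\
\bg^n&=-S(D\bar\bu)+\zeta\eta\rho\cos(ky)\,\be_1 .
\end{align*}

{\bf Step 4. The limit.}
Choose first $\gamma=\gamma_n\to0$ and then $k=k_n\to\infty$, so that the error terms tend to zero uniformly and $\zeta\eta\rho\to0$ in $L^{r'}$. The $L^1_tL^2$ norm of $\zeta'\eta A$ is at most $C\sup_{t\le2/n}d^{1/2}/\sigma$, which tends to zero. By dominated convergence, \eqref{data} holds with
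\[
\bff=\mathbb P\big(\partial_t\bar\bu+\bar\bu\cdot\nabla\bar\bu+\eta^2Y_+Y_x\be_1\big),\qquad\bg=-S(D\bar\bu).
\]
Moreover $\bu^n-\bar\bu-\eta Y_+\cos(k_ny)\be_1\to0$ in $L^2(Q)$, so $\bu^n\wto\bar\bu$. If $\bar\bu$ solved the limit problem, then $\eta^2Y_+Y_x\be_1$ would be a gradient. This is false, since $\eta^2Y_+Y_x$ depends on $z$.
\end{proof}

\section{Appendix}

\paragraph{Young measures}
We use the compactness and lower semicontinuity theorem for Young measures with values in a Polish space; see Balder \cite{Ba} and Valadier \cite{Va}. In the form below, tightness holds because balls of $H^1(\T)$ are compact in $C(\T)$.

\begin{Lem}\label{YM}
Let $v^n$ be bounded in $L^2(\Sigma;H^1(\T))$. There are a subsequence and a measurable family $(\mu_{t,z})$ of probability measures on $C(\T)$ such that
\[
\int_\Sigma\int F(t,z,v)\,d\mu_{t,z}(v)\le\liminf_{n\to\infty}\int_\Sigma F\big(t,z,v^n(t,z)\big)
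\]
for every jointly measurable $F$ of either of the following types.

(i) $F$ takes values in $[0,\infty]$ and is lower semicontinuous in $v$.

(ii) $F$ is real valued, continuous in $v$ and integrable for $d\mu_{t,z}\,dt\,dz$, and the negative parts of $F(\cdot,v^n)$ are uniformly integrable.

If in (ii) the whole sequence $F(\cdot,v^n)$ is uniformly integrable, then it converges weakly in $L^1(\Sigma)$ to $\int F\,d\mu_{t,z}$.
\end{Lem}

\small
\begin{thebibliography}{99}

\bibitem{AG} P. Az\'erad and F. Guill\'en. Mathematical justification of the hydrostatic approximation in the primitive equations of geophysical fluid dynamics. \emph{SIAM J. Math. Anal.}, 33:847--859, 2001.

\bibitem{Ba} E. J. Balder. A general approach to lower semicontinuity and lower closure in optimal control theory. \emph{SIAM J. Control Optim.}, 22:570--598, 1984.

\bibitem{Bo} F. Bouchut. Hypoelliptic regularity in kinetic equations. \emph{J. Math. Pures Appl.}, 81:1135--1159, 2002.

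\bibitem{Br} S. I. Braginskii. Transport processes in a plasma. \emph{Rev. Plasma Phys.}, 1:205--311, 1965.

\bibitem{CG} C. Cao and Y. Guo. On the two-dimensional Navier--Stokes equations with horizontal viscosity. \emph{J. Math. Anal. Appl.}, 557:130352, 2026.

\bibitem{CLT} C. Cao, J. Li and E. S. Titi. Global well-posedness of the 3D primitive equations with only horizontal viscosity and diffusion. arXiv:1406.1995.

\bibitem{CDGG} J.-Y. Chemin, B. Desjardins, I. Gallagher and E. Grenier. Fluids with anisotropic viscosity. \emph{M2AN Math. Model. Numer. Anal.}, 34:315--335, 2000.

\bibitem{DP} R. Danchin and M. Paicu. Global existence results for the anisotropic Boussinesq system in dimension two. \emph{Math. Models Methods Appl. Sci.}, 21:421--457, 2011. arXiv:0809.4984.

\bibitem{DW} J. Demmel and E. Wiedemann. Energy rigidity and weak-strong uniqueness for the 2D anisotropic Navier--Stokes equations. arXiv:2608.19931.

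\bibitem{De} D. Deng. Smoothing estimates of the Vlasov--Poisson--Landau system. arXiv preprint, 2021.

\bibitem{DL} R. J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.}, 98:511--547, 1989.

\bibitem{HSW} A. Hussein, M. Saal and M. Wrona. Primitive equations with horizontal viscosity: the initial value and the time-periodic problem for physical boundary conditions. arXiv:1902.03186.

\bibitem{La} O. A. Ladyzhenskaya. \emph{The Mathematical Theory of Viscous Incompressible Flow}. Second edition, Gordon and Breach, 1969.

\bibitem{LLT} A. Larios, E. Lunasin and E. S. Titi. Global well-posedness for the 2D Boussinesq system without heat diffusion and with either anisotropic viscosity or inviscid Voigt-$\alpha$ regularization. arXiv:1010.5024.

\bibitem{LTY} J. Li, E. S. Titi and G. Yuan. The primitive equations approximation of the anisotropic horizontally viscous Navier--Stokes equations. arXiv:2106.00201.

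\bibitem{LZZ} S. Liang, P. Zhang and R. Zhu. Deterministic and stochastic 2D Navier--Stokes equations with anisotropic viscosity. arXiv:1809.02803.

\bibitem{Li} J.-L. Lions. \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}. Dunod, 1969.

\bibitem{Mu} F. Murat. Compacit\'e par compensation. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.}, 5:489--507, 1978.

\bibitem{Sm} J. Smagorinsky. General circulation experiments with the primitive equations. I. The basic experiment. \emph{Monthly Weather Review}, 91:99--164, 1963.

\bibitem{Ta} L. Tartar. Compensated compactness and applications to partial differential equations. In \emph{Nonlinear Analysis and Mechanics: Heriot--Watt Symposium IV}, pages 136--212. Pitman, 1979.

\bibitem{Va} M. Valadier. Young measures. In \emph{Methods of Nonconvex Analysis}, Lecture Notes in Math. 1446, pages 152--188. Springer, 1990.

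\end{thebibliography}
\end{document}
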